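\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sph}{\mathbb S^{n-1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Summation of expansions at conic singularities]
{Summation of boundary expansions for the Loewner-Nirenberg problem at conic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle whether a solution of the Loewner-Nirenberg problem is the sum of its expansion at a real analytic conic boundary point. In the ordinary sense it need not be: the expansion diverges at the tip of certain convex bodies of revolution. However, explicit means of the expansion always converge to the solution, at a geometric rate and uniformly up to the boundary. The means depend only on the dimension. The cone may have any Lipschitz cross-section, and no Diophantine condition is imposed. The main step is a holomorphic continuation of the solution in the logarithm of the radius.
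\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a bounded domain, $n\ge3$. The Loewner-Nirenberg problem asks for a positive solution of
\begin{align}
\Delta u&=\tfrac14n(n-2)u^{\frac{n+2}{n-2}}\quad\text{in }\Omega,\label{LN}\\
u&=\infty\quad\text{on }\partial\Omega.\label{LNb}
\end{align}
The associated metric $u^{4/(n-2)}|dx|^2$ has scalar curvature $-n(n-1)$.

For smooth $\Omega$, Loewner and Nirenberg \cite{LN} solved the problem and found the leading term at the boundary. Mazzeo \cite{M} and Andersson, Chru\'sciel and Friedrich \cite{ACF} obtained expansions of every order. Han and Jiang \cite[Theorem 5.2]{HJ} proved convergence where $\partial\Omega$ is a real analytic hypersurface. At singular boundary points, Han and Shen \cite{HS} and Shen and Wang \cite{SW} compared $u$ with the solution in the tangent cone. Jiang \cite{J} found expansions of every order in cones with smooth cross-section, and Han, Jiang and Shen \cite{HJS} did so for Lipschitz cross-sections. Shen, Wang and Xie \cite{SWX} obtained the initial terms in curved cones, and Zhou \cite{Z} constructed solutions with prescribed finite expansions.

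These results at singular points are of finite order. They do not say whether the full series represents the solution. In a plane sector, a conformal map gives a convergent series for Liouville's equation \cite[Section 2]{J}. For $n\ge3$ no such map is available. The exponents are then sums of square roots of eigenvalues, and the recursion for the coefficients meets small divisors. In this paper we show that the series can diverge, and that it can nevertheless always be summed to the solution.

Set $\beta=\frac{n-2}2$, $p=\frac{n+2}{n-2}$ and $c_n=\frac{n-2}{4(n-1)}$. Let $S\subsetneq\Sph$ be nonempty and open, let $T$ be the cone over $S$, and let $d(\theta)$ be the distance from $\theta$ to $\Sph\setminus S$. We write $x=r\theta$ and $t=-\log r$. Curved domains are handled by straightening them, which changes the metric.

\begin{definition}
A metric $h$ on $T\cap B_1$ is \emph{radially analytic} if, for small $r$,
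\[
r^{-2}h=dt^2+d\theta^2+\sum_{i\ge1}r^ih_i ,
\]
where the $h_i$ are $t$-independent symmetric tensors on $\R\times\Sph$, and for each $j$ there is $C_j$ with $\|h_i\|_{C^j}\le C_j^{\,i}$ for all $i$.
\end{definition}

We consider positive smooth solutions of
\begin{equation}\label{eq}
\Delta_hu-c_nR_hu=\tfrac14n(n-2)u^p\quad\text{in }T\cap B_1
\end{equation}
such that, for some $c>0$,
\begin{equation}\label{low}
u\ge c\,(rd)^{-\beta}\quad\text{for small }r.
\end{equation}
If $S$ is Lipschitz, then \eqref{low} holds for every solution that is infinite on $\partial T\cap B_1$; see Appendix \ref{appB}.

Every real analytic metric that is Euclidean at $0$ is radially analytic. So the setting includes the cones and edges of \cite{J,HJS}, and every corner formed by transversal analytic hypersurfaces. It includes the complete solution near an analytic submanifold of dimension greater than $\beta$, as in \cite{LN,M}. It also includes the domains $\{F>0\}$, where $F$ is analytic and its lowest homogeneous part has no critical zero in $\R^n\setminus\{0\}$. Indeed, the cross-section of $\{F=0\}$ at radius $r$ is then a normal graph over $\partial S$, analytic in $r$, and a cut-off normal displacement straightens it.

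Let $u_T=r^{-\beta}u_S(\theta)$ be the maximal solution of \eqref{LN} in $T$. Let $\mu_1^2\le\mu_2^2\le\cdots$, with $\mu_j>0$, be the Dirichlet eigenvalues of
\begin{equation}\label{op}
-\Delta_S+\beta^2+\tfrac14n(n+2)u_S^{4/(n-2)} .
\end{equation}
Let $\Lambda$ be the additive semigroup generated by $1,\mu_1,\mu_2,\dots$. For functions on $S$ we use the norms $\|f\|_l=\sum_{j\le l}\sup_Sd^j|\nabla^jf|$.

\begin{definition}\label{defmean}
For positive integers $\kappa$ and $m$, set
\[
\chi_m(\alpha)=\operatorname{vol}\Big\{s\in[0,1]^{\kappa m}:\ \alpha<m+\frac{s_1+\dots+s_{\kappa m}}{\kappa}\Big\}.
\]
This function is of class $C^{\kappa m-1}$. It equals $1$ for $\alpha\le m$ and $0$ for $\alpha\ge2m$. The \emph{$m$-th mean} of a series $\sum c_{\alpha,j}r^\alpha(\log r)^j$ is the finite sum
\[
w_m=\sum_{\alpha\le2m}\sum_jc_{\alpha,j}\,\partial_\alpha^j\big(\chi_m(\alpha)r^\alpha\big).
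\]
\end{definition}

The terms with $\alpha\le m$ appear in $w_m$ unchanged. If there are no logarithms, $w_m$ is an average of the ordinary partial sums cut between $m$ and $2m$. Our main result is the following.

\begin{theorem}\label{main}
Let $n\ge3$ and $l\ge0$. There is an integer $\kappa=\kappa(n,l)$ with the following property. Let $h$ be radially analytic, let $u$ satisfy \eqref{eq} and \eqref{low}, and set $w=u/u_T-1$.

\emph{(a)} There are functions $c_{\alpha,j}$ on $S$, for $\alpha\in\Lambda$ and $0\le j\le4\alpha-1$, with $\|c_{\alpha,j}\|_l<\infty$, such that for every $b$ and some $b'>b$,
\begin{equation}\label{exp}
\Big\|w(r,\cdot)-\sum_{\alpha\le b}\sum_jc_{\alpha,j}r^\alpha(\log r)^j\Big\|_l=O(r^{b'})\quad\text{as }r\to0.
\end{equation}

\emph{(b)} There are $r_0>0$ and $C$ such that the means of this series satisfy
\begin{equation}\label{conv}
\|w(r,\cdot)-w_m(r,\cdot)\|_l\le C\,(r/r_0)^m
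\end{equation}
for all $0<r<r_0$ and all $m\ge1$.
\end{theorem}

Part (a) is a preliminary, known for Euclidean Lipschitz cones from \cite{J,HJS}. Part (b) is new even for a Euclidean circular cone. Its point is that $r_0$ and $C$ do not depend on $m$. Thus $u/u_T=1+w_1+\sum_m(w_{m+1}-w_m)$ is a geometrically convergent series, each term of which is computed from finitely many terms of the expansion.

The means cannot be replaced by partial sums.

\begin{theorem}\label{div}
Let $n\ge3$. For every $\omega$ in a dense $G_\delta$ subset of $(0,\pi/2)$ there is an entire function $\Psi(s)=s+\sum_{N\ge2}a_Ns^N$, with $a_N\ge0$, such that the convex domain
\[
\Omega=\{x\in B_1:\ x_n>\Psi(|x'|\cot\omega)\}
\]
has the following property. Let $u$ solve \eqref{LN}--\eqref{LNb}. In the expansion of $x_n^\beta u(0,x_n)$ as $x_n\to0$, the terms with integer exponents form a power series with radius of convergence zero.
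\end{theorem}

Theorem \ref{main} rests on a continuation theorem. For $t_0,K>0$ put
\[
D(t_0,K)=\{t\in\C:\ \Re t\ge t_0+K\log(1+|\Im t|)\}.
\]

\begin{theorem}\label{hol}
There is $K=K(n,l)$ such that, under the assumptions of Theorem \ref{main}, the function $t\mapsto w(e^{-t},\cdot)$ extends to a bounded holomorphic function on some $D(t_0,K)$, with respect to the norm $\|\cdot\|_l$.
\end{theorem}

One consequence is that solutions cannot oscillate along a ray, even at scales that no finite expansion detects.

\begin{corollary}\label{hardy}
Let $u_1,\dots,u_N$ satisfy \eqref{eq} and \eqref{low}, and fix $\theta\in S$. Let $F(r)$ be a real polynomial in $r$ and in the values at $r\theta$ of the $u_i$ and their partial derivatives. For small $r$, either $F\equiv0$, or $F$ has a fixed sign and $|F|\ge r^b$ for some $b$.
\end{corollary}

We outline the proof of Theorem \ref{main}. In the cylinder $\R\times S$ we write $w=W+z$. Here $W$ is a convergent power series in $r$, and $z$ has finite energy in the complete metric. We then rotate the half-line $t>t_*$ in the complex plane until its angle with the imaginary axis is $\delta$. The equation stays elliptic, with constants that grow like a power of $1/\delta$, while the data at $t_*$ are exponentially small. So the rotated problem is solvable once $t_*\ge K\log(1/\delta)+C$. The resulting sectors fill $D(t_0,K)$. Finally, $w-w_m$ is an integral over the boundary of this region, against the $m$-th power of a fixed kernel. No individual coefficient is ever estimated, and this is why small divisors do not enter.

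Several ideas come from earlier work. Quasianalyticity through continuation in $\log r$ is due to Ilyashenko \cite{I}, and Kaiser \cite{K} applied it to harmonic functions at plane corners. \'Ecalle \cite{E} compensated small divisors in ordinary differential equations by regrouping terms. For the Poisson equation in plane sectors, Costabel, Dalla Riva, Dauge and Musolino \cite{C1} discuss divergence at Liouville angles and restore convergence by pairing terms; see \cite{C2} for the linear problem in cones. Our rotation combines exterior complex scaling \cite{Si} with Angenent's parameter trick \cite{A}. The $\chi_m$ are cutoffs of Ehrenpreis type \cite[Section 1.4]{H}. A linear splitting related to $w=W+z$ appears in \cite{SWX}. We do not know whether the partial sums can diverge when the cone is exactly Euclidean.

Section \ref{s2} compares $u$ with $u_T$. Section \ref{s3} proves Theorem \ref{main}(a), Section \ref{s4} proves Theorem \ref{hol}, and Section \ref{s5} completes the proofs of Theorem \ref{main} and Corollary \ref{hardy}. Section \ref{s6} proves Theorem \ref{div}. The linear theory is collected in Appendix \ref{appA}.

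\section{Comparison with the solution in the infinite cone}\label{s2}

Put $M=\R\times S$. By a \emph{chart} we mean a ball of radius $d(\theta_0)/4$ about a point $\theta_0\in S$ or $(t,\theta_0)\in M$, rescaled to unit size.

In a chart with $t$ large, $d(\theta_0)^\beta r^\beta u$ solves a uniformly elliptic equation with absorption term $\frac14n(n-2)(\cdot)^p$. Comparison with $C(1-|x|^2)^{-\beta}$ gives $u\le C(rd)^{-\beta}$. The same bound holds for $u_T$. The dilations $s^\beta u(sx)$ therefore subconverge, as $s\to0$, to a solution of \eqref{LN} in $T$ that satisfies \eqref{low}. Since $u_T$ is maximal, it satisfies \eqref{low} too. Setting $\rho=u_S^{-1/\beta}$ and using interior estimates, we get
\begin{equation}\label{rho}
C^{-1}d\le\rho\le Cd,\qquad|\nabla^j\rho|\le C_j\rho^{1-j},\qquad C^{-1}\le1+w\le C,
\end{equation}
the last for large $t$. Hence
\[
g=u_T^{2/\beta}|dx|^2=\rho^{-2}(dt^2+d\theta^2)
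\]
is complete on $M$ and is uniformly controlled, with all derivatives, in the charts. Its scalar curvature is $-n(n-1)$.

\subsection{Function spaces}
Let $X^k(S)$ and $X^k(M)$ consist of the complex functions whose $C^{k,1/2}$ norms in the charts are uniformly bounded. Put $X_a^k=\rho^aX^k$. Define $H^k$ on $M$ and $Y^k$ on $S$ by
\[
\|z\|_{H^k}^2=\sum_{i+j\le k}\int_M\rho^{2(i+j)-n}|\partial_t^i\nabla^jz|^2\,dt\,d\theta,\qquad
\|\varphi\|_{Y^k}^2=\sum_{j\le k}\int_S\rho^{2j-n}|\nabla^j\varphi|^2\,d\theta .
\]
The first is equivalent to the sum of the squared $H^k$ norms over a cover by charts with bounded overlap. For $0\ne\eta\in C_c^\infty(\R)$, we have $\varphi\in Y^k$ if and only if $\eta(t)\varphi\in H^k$.

We fix $l$ and take $k=n+l+4$. Then $H^k$ and $Y^k$ are algebras and embed in $X^{l+2}$. Functions in $X^k$ are multipliers of these spaces. Also
\begin{equation}\label{emb}
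X^j_{n/2}(S)\subset Y^j\quad\text{for all }j.
\end{equation}
We write $z\in H^j_b$ if $e^{bt}\eta(t)z\in H^j$ for some smooth $\eta$ that vanishes near $-\infty$ and equals $1$ near $+\infty$.

\subsection{The equation for $w$}
Set
\[
L=-\rho^n\operatorname{div}_S(\rho^{2-n}\nabla\,\cdot\,)+n,\qquad P=\Delta_g-n=\rho^2\partial_t^2-L,
\]
and $Q(w)=\frac14n(n-2)\big((1+w)^p-1-pw\big)$. Let $g_h=u_T^{2/\beta}h$. By conformal covariance, $1+w$ solves \eqref{eq} with $g_h$ in place of $h$. This reads
\begin{equation}\label{weq}
Pw=Q(w)+E+Aw,
\end{equation}
where $E=c_n(R_{g_h}-R_g)$ and $A=\Delta_g-\Delta_{g_h}+E$. We write
\[
A=A_0(r)+\rho A_1(r)\partial_t+\rho^2A_2(r)\partial_t^2,
\]
where $A_i(r)$ is an operator on $S$ of order $2-i$ in $\rho\nabla$. Since $h$ is radially analytic, $E$ and the coefficients of the $A_i$ are holomorphic near $r=0$ with values in $X^j(S)$, for each $j$. They vanish at $r=0$.

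\begin{lemma}\label{decay}
There is $\epsilon\in(0,\frac12)$ such that $w$ and all its derivatives in the charts are $O(e^{-\epsilon t})$.
\end{lemma}

\begin{proof}
We have $(\Delta_{g_h}-V)w=E(1+w)=O(e^{-t})$, where
\[
V=\tfrac14n(n-2)\frac{(1+w)^p-(1+w)}w .
\]
By \eqref{rho}, $V$ lies between two positive constants for $t\ge t_1$, if $t_1$ is large. The gradient and Laplacian of $t$ in the metric $g_h$ are bounded. So $(\Delta_{g_h}-V)e^{-\epsilon t}\le-ce^{-\epsilon t}$ for small $\epsilon$. Lemma \ref{max}, applied to $\pm w-Ce^{-\epsilon t}$ on $\{t>t_1\}$, gives $|w|\le Ce^{-\epsilon t}$. Interior estimates bound the derivatives.
\end{proof}

\section{Expansions with respect to $r$}\label{s3}

In a curved cone, $w$ need not decay at $\partial S$, so it need not belong to $H^k$. We first subtract a convergent power series that removes this difficulty.

\begin{lemma}\label{approx}
There is a function $W(r)$, holomorphic near $r=0$ with values in $X^{k+2}(S)$, such that $W(0)=0$ and
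\[
f:=-PW+Q(W)+E+AW
\]
is holomorphic with values in $X^k_{n/2}(S)$, with $f(0)=0$. Here $\partial_t=-r\partial_r$.
\end{lemma}

\begin{proof}
Write $f=\Phi(W)+\rho G(W)$, where
\[
\Phi(W)=LW+Q(W)+E+A_0W,\qquad G(W)=A_1\partial_tW+\rho(A_2-1)\partial_t^2W.
\]
The map $\Phi$ contains no derivative in $r$. Its derivative at $r=0$, $W=0$ is $L$, which is invertible by Lemma \ref{iso}. Start with $W_{-1}=0$. The holomorphic implicit function theorem gives successively $W_0,\dots,W_n$, holomorphic near $0$ with values in $X^{k+2}(S)$, such that
\[
\Phi(W_i)=-\rho G(W_{i-1}),\qquad W_i(0)=0 .
\]
The differences $V_i=W_i-W_{i-1}$ satisfy
\[
\Big(L+A_0+\int_0^1Q'(W_i+sV_{i+1})\,ds\Big)V_{i+1}=-\rho G(V_i),\qquad i\ge0.
\]
The operator on the left is holomorphic in $r$ and equals $L$ at $r=0$. For small $r$ it is therefore invertible from $X_a^{k+2}$ to $X_a^k$, for $0\le a\le\beta$. By induction, $V_i$ is holomorphic with values in $X^{k+2}_{\min(i,\beta)}$. Take $W=W_n$. Then $f=\rho G(V_n)$ has values in $X^k_{\beta+1}$, and $\beta+1=n/2$.
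\end{proof}

For large $t$, the function $z=w-W(e^{-t})$ satisfies
\begin{equation}\label{zeq}
Pz=\mathcal F(z):=f+Bz+N(z),
\end{equation}
where $B=A+Q'(W)$ and $N(z)=\sum_{i\ge2}Q^{(i)}(W)z^i/i!$. The coefficients of $B$ vanish at $r=0$.

\begin{lemma}\label{energy}
We have $z\in H^k_0$.
\end{lemma}

\begin{proof}
Let $V=\int_0^1Q'(W+sz)\,ds$. Choose cutoffs $\eta_0(t),\eta_1(t),\dots$, equal to $1$ near $+\infty$, with $\eta_i=1$ on the support of $\eta_{i+1}$. Put $\mathcal P=P-\eta_0(A+V)$. Then $\mathcal Pz=f$ on the support of $\eta_1$.

Suppose that $\eta_0$ is supported far enough to the right. By Lemma \ref{decay}, $\mathcal P$ is then a small perturbation of $P$. By Lemma \ref{iso} it is invertible from $X^k_a$ to $X^{k-2}_a$ for $0\le a\le\beta$, and from $H^k$ to $H^{k-2}$. These inverses agree on common data, because each solution lies in $X^k$ by the Schauder estimates. Now
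\[
\mathcal P(\eta_{i+1}z)=\eta_{i+1}f+[\mathcal P,\eta_{i+1}](\eta_iz).
\]
The commutator is $\rho$ times a first order operator with coefficients bounded in the charts and compactly supported in $t$. Starting from $\eta_1z\in X^k$, we get $\eta_{i+1}z\in X^k_{\min(i,\beta)}$ by induction. One step after the weight reaches $\beta$, the right side lies in $X^{k-2}_{n/2}$ and decays exponentially in $t$. By \eqref{emb} it lies in $H^{k-2}$, and the lemma follows.
\end{proof}

Call a finite sum $\sum e^{-\alpha t}p_\alpha(t)$ \emph{admissible} if $\alpha\in\Lambda$ and $p_\alpha$ is a polynomial of degree at most $4\alpha-1$ with coefficients in $Y^k$. Note that $\min\Lambda>\frac12$, since $\mu_1>\beta$.

\begin{lemma}\label{zexp}
For every $b>0$ there is an admissible sum $z_b$ with $z-z_b\in H^k_b$. In particular, $z\in H^k_{1/2}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{decay} and \ref{energy}, $\mathcal F(z)\in H^{k-2}_\epsilon$. Lemma \ref{asym}(a) gives $z\in H^k_\epsilon$, so we may take $z_\epsilon=0$.

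Suppose that $z_b$ has been found. Since $z,z_b\in H^k_\epsilon$ and $B=O(e^{-t})$, we have $\mathcal F(z)-\mathcal F(z_b)\in H^{k-2}_{b+\epsilon}$. Expand $\mathcal F(z_b)$ in powers of $r$ and $z_b$. Modulo $H^{k-2}_{b+\epsilon}$ we obtain a finite sum $\sum e^{-\alpha t}F_\alpha(t)$, with $\alpha\in\Lambda$ and with polynomials $F_\alpha$ whose coefficients lie in $Y^{k-2}$. Each term comes from $f$, or contains a factor $r$ and a factor $z_b$, or contains two factors $z_b$. In all three cases $\deg F_\alpha\le4\alpha-2$.

By Lemma \ref{asym}(b) this sum equals $P\tilde z$ for an admissible $\tilde z$. Apply Lemma \ref{asym}(a) to $z-\tilde z$, with a weight in $(b+\epsilon/2,b+\epsilon)$ different from all $\mu_j$. This raises $b$ by at least $\epsilon/2$, and we iterate.
\end{proof}

Adding the Taylor series of $W$ proves Theorem \ref{main}(a). The expansion holds in $X^{l+2}(M)$, so it may also be differentiated in $t$. Its coefficients are unique, hence independent of $l$, and they lie in every $X^j(S)$.

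\section{Complex values of $\log r$}\label{s4}

In this section we prove Theorem \ref{hol}. Since $W(e^{-t})$ is bounded and holomorphic in a half-plane, it suffices to treat $z$. Let $0<\delta\le\frac12$, and let $t_*$ be large, to be chosen in terms of $\delta$. Constants $C$ are independent of $\delta$ and $t_*$.

\subsection{The rotated operator}
Fix a smooth convex function $\zeta$ with $\zeta(s)=0$ for $s\le2$ and $\zeta(s)=s-3$ for $s\ge4$. For $\lambda$ in
\[
G_\delta=\{\lambda\in\C:\ \Re\lambda>\delta,\ |\lambda|<2\},
\]
define the path
\[
\gamma_\lambda(s)=s+(\lambda-1)\zeta(s-t_*),\qquad s\in\R.
\]
Its derivative $\gamma'$ is a convex combination of $1$ and $\lambda$. Hence
\begin{equation}\label{gam}
\Re\gamma'\ge\delta,\qquad|\gamma'|\le2,\qquad\Re(1/\gamma')\ge\delta/4,
\end{equation}
and the higher derivatives are bounded. Let $P_\lambda$, $B_\lambda$ and $\mathcal F_\lambda$ be obtained from $P$, $B$ and $\mathcal F$ by replacing $\partial_t$ with $(1/\gamma')\partial_s$ and $r$ with $e^{-\gamma_\lambda(s)}$.

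\begin{lemma}\label{rot}
There is $K_1=K_1(n,k)$ such that $P_\lambda:H^k\to H^{k-2}$ is invertible and $\|P_\lambda^{-1}\|\le C\delta^{-K_1}$ for all $\lambda\in G_\delta$.
\end{lemma}

\begin{proof}
The operator $-\gamma'P_\lambda$ is in divergence form with respect to $\rho^{-n}ds\,d\theta$. Its quadratic form is
\[
\int_M\Big(\frac{\rho^2}{\gamma'}|\partial_sZ|^2+\gamma'\big(\rho^2|\nabla Z|^2+n|Z|^2\big)\Big)\rho^{-n}\,ds\,d\theta .
\]
By \eqref{gam}, the real part is at least $\frac\delta4\|Z\|_{H^1}^2$. The Lax-Milgram theorem gives a unique solution of $P_\lambda Z=F$ in $H^1$, with $\|Z\|_{H^1}\le C\delta^{-1}\|F\|_{H^0}$.

In each chart, the real part of the principal coefficient matrix is at least $c\delta$. The derivatives of order $j$ of the coefficients are at most $C\delta^{-j-1}$. Differentiate the equation $k-1$ times, applying the Caccioppoli inequality at each step. Every step costs a fixed power of $\delta^{-1}$. Summing the resulting interior estimates over the charts proves the lemma.
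\end{proof}

\subsection{The rotated equation}
Let $\eta_0$ and $\eta$ be translates of fixed cutoffs, with $\eta_0$ rising from $0$ to $1$ on $[t_*,t_*+1]$ and $\eta$ on $[t_*+1,t_*+2]$. Put $\tilde z=\eta_0z$ and
\[
F_*=P\tilde z-\eta\,\mathcal F(\tilde z).
\]
By \eqref{zeq}, $F_*$ is supported in $t_*\le t\le t_*+2$. Lemma \ref{zexp} gives
\begin{equation}\label{small}
\|\tilde z\|_{H^k}+\|F_*\|_{H^{k-2}}\le Ce^{-t_*/2}.
\end{equation}
Consider the equation
\begin{equation}\label{fix}
Z=P_\lambda^{-1}\big(F_*+\eta\,\mathcal F_\lambda(Z)\big)\quad\text{in }H^k.
\end{equation}
On the support of $\eta$ we have $\Re\gamma_\lambda(s)\ge t_*+\delta(s-t_*)$. Use \eqref{emb} and the vanishing of $f$ and $B$ at $r=0$. After enlarging $K_1\ge1$, still in terms of $n$ and $k$ only, we get
\[
\|\eta f(e^{-\gamma_\lambda})\|_{H^{k-2}}+\|\eta B_\lambda\|_{H^k\to H^{k-2}}\le C\delta^{-K_1}e^{-t_*}.
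\]
Since $H^k$ is an algebra, $\eta N$ has Lipschitz constant at most $CR$ on a ball of small radius $R$. On that ball, the right side of \eqref{fix} has Lipschitz constant at most
\[
C\delta^{-K_1}\big(\delta^{-K_1}e^{-t_*}+R\big),
\]
and its value at $0$ has norm at most $C\delta^{-2K_1}e^{-t_*/2}$. Choose
\begin{equation}\label{choice}
R=c_0\delta^{K_1},\qquad t_*=t_*(\delta)=K\log(1/\delta)+C_0,\qquad K=6K_1,
\end{equation}
with $c_0$ small and then $C_0$ large. The map is now a contraction of the ball, uniformly for $\lambda\in G_\delta$, and it is holomorphic in $(\lambda,Z)$. Its fixed point $Z_\lambda$ is the uniform limit of the iterates, so it is holomorphic in $\lambda$.

Suppose that $\lambda\in G_\delta$ is real. Then $\gamma_\lambda$ is a diffeomorphism of $\R$ and is the identity for $s\le t_*+2$. So $\tilde z\circ\gamma_\lambda$ solves \eqref{fix}. By \eqref{small} its norm is at most $C\delta^{-1/2}e^{-t_*/2}\le R$, if $C_0$ is large. Uniqueness gives $Z_\lambda=\tilde z\circ\gamma_\lambda$. In particular,
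\begin{equation}\label{real}
Z_\lambda(t_*+3+\sigma,\cdot)=z(t_*+3+\lambda\sigma,\cdot)\qquad\text{for }\sigma\ge1\text{ and real }\lambda\in G_\delta.
\end{equation}

\subsection{Proof of Theorem \ref{hol}}
By \eqref{real} and the Sobolev embedding, $z$ extends holomorphically to each of the sets
\[
t_*(\delta)+3+\sigma G_\delta,\qquad\sigma\ge1,\quad0<\delta\le\tfrac12,
\]
with $\|z\|_l\le C$. These open sets are convex and symmetric about the real axis. A nonempty intersection of two of them is therefore connected and contains a real interval. So the extensions agree.

Let $t=x+iy$ and $\delta=1/(2+|y|)$. Suppose that $\tau=t-t_*(\delta)-3$ has $\Re\tau\ge1$. Then $\delta|\tau|\le\delta(1+|y|)\Re\tau<\Re\tau$, so $\tau\in|\tau|G_\delta$. Thus the sets cover the region
\[
x\ge K\log(2+|y|)+C_0+4,
\]
which contains $D(t_0,K)$ for large $t_0$. \qed

\section{Proof of Theorem \ref{main}}\label{s5}

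Part (b) follows from part (a), Theorem \ref{hol} and the next lemma.

\begin{lemma}\label{sum}
Let $w$ be a bounded holomorphic function on $D=D(t_0,K)$ with values in a Banach space. Suppose that, for real $t=-\log r\to\infty$, it has an expansion \eqref{exp} with exponents in a locally finite set of positive numbers and with $j\le4\alpha$. If $\kappa\ge2K+9$, then \eqref{conv} holds.
\end{lemma}

\begin{proof}
By Fubini's theorem, for $\Re\tau>0$,
\begin{equation}\label{lap}
\int_\R\chi_m(\alpha)e^{\alpha\tau}\,d\alpha=\frac{q(\tau)^m}{\tau},\qquad q(\tau)=e^\tau\Big(\frac{e^{\tau/\kappa}-1}{\tau/\kappa}\Big)^\kappa .
\end{equation}
The function $q$ is entire and $q(0)=1$. For $\tau=x+iy$,
\begin{equation}\label{q}
|q(\tau)|\le e^{x+x_+}\min\big(1,2\kappa/|y|\big)^\kappa .
\end{equation}
Fix a real $t\ge t_0+1$. Let $\Gamma=\partial D-t$, oriented upward. It passes to the left of $0$. We claim that
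\begin{equation}\label{rep}
w_m(t)-w(t)=\frac1{2\pi i}\int_\Gamma q(\tau)^m\,w(t+\tau)\,\frac{d\tau}\tau .
\end{equation}

Write $w=\Sigma+\mathcal R$, where $\Sigma$ is the sum of the terms with $\alpha\le2m$. On $D$, both $\Sigma$ and $\mathcal R$ grow at most like a polynomial of degree $8m$. Note that $r^\alpha(\log r)^j=\partial_\alpha^je^{-\alpha t}$ and $j\le8m<\kappa m$. We invert \eqref{lap} and differentiate in $\alpha$ under the integral sign to get
\[
w_m(t)=\frac1{2\pi i}\int_{\Re\tau=1}q(\tau)^m\,\Sigma(t+\tau)\,\frac{d\tau}\tau .
\]
Between this line and $\Gamma$ we have $x\le K\log(1+|y|)$ for large $|y|$. By \eqref{q}, the integrand there is
\[
O\big(|y|^{(2K+8-\kappa)m-1}\big)=O(|y|^{-2}).
\]
So we may move the contour to $\Gamma$, collecting the residue at $0$:
\begin{equation}\label{r1}
w_m(t)=\Sigma(t)+\frac1{2\pi i}\int_\Gamma q(\tau)^m\,\Sigma(t+\tau)\,\frac{d\tau}\tau .
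\end{equation}

Next consider $G(\tau)=\tau q(\tau)^m\mathcal R(t+\tau)$ on $D-t$. It has exponential type. It is bounded on $\Gamma$ by the preceding estimate. It is also bounded on the real axis, because $\mathcal R=O(e^{-b'\tau})$ there for some $b'>2m$, while $|q|\le e^{2\tau}$ for $\tau>0$. The real axis cuts $D-t$ into two parts, each contained in a quadrant. The Phragm\'en-Lindel\"of principle in each part shows that $G$ is bounded. We may therefore close the contour to the right, and we obtain
\begin{equation}\label{r2}
0=\mathcal R(t)+\frac1{2\pi i}\int_\Gamma q(\tau)^m\,\mathcal R(t+\tau)\,\frac{d\tau}\tau .
\end{equation}
Adding \eqref{r1} and \eqref{r2} gives \eqref{rep}.

On $\Gamma$ we have $x=t_0-t+K\log(1+|y|)$. So \eqref{q} gives
\[
|q(\tau)|\le e^{t_0-t}(1+|y|)^{2K}\min\big(1,2\kappa/|y|\big)^\kappa\le\frac{C_1e^{t_0-t}}{1+|y|},
\]
where $C_1\ge e$ depends only on $K$ and $\kappa$. Moreover, $|\tau|\ge c(1+|y|)$ and $|d\tau|\le(1+K)\,dy$ on $\Gamma$, with $c=c(K)>0$. Hence \eqref{rep} yields
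\[
\|w_m(t)-w(t)\|\le C(K)\,(C_1e^{t_0}r)^m\sup_D\|w\|.
\]
Take $r_0=e^{-t_0}/C_1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{hardy}]
A derivative of $u_i$ at $r\theta$ is a power of $r$ times an affine combination of derivatives of $u_i/u_T-1$ with respect to $t$ and $\theta$. Apply Theorem \ref{hol} with $l$ large, and use Cauchy's estimates for the derivatives in $t$. For large $a$, the function $r^aF$ is then bounded and holomorphic on some $D(t_0,K)$. By Section \ref{s3} it has an expansion in terms $r^\alpha(\log r)^j$. If some term is nonzero, the dominant one gives the second alternative. Otherwise all means vanish, and Lemma \ref{sum} gives $F\equiv0$ for small $r$.
\end{proof}

\section{An example: convex bodies of revolution}\label{s6}

We now prove Theorem \ref{div}. Let $\vartheta$ be the angle with $e_n$. Let $S_\omega=\{\vartheta<\omega\}$, where $0<\omega<\pi/2$, and let $T_\omega$ be the corresponding cone.

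\subsection{Dependence on the aperture}
Comparison with half-spaces and interior balls gives
\[
1\le\operatorname{dist}(\cdot,\partial T_\omega)^\beta u_{T_\omega}\le2^\beta .
\]
So the bounds for $\rho$ in \eqref{rho} are locally uniform in $\omega$. By Lemma \ref{max}, applied as in Lemma \ref{decay}, $u_{T_\omega}$ is the only solution in $T_\omega$ with such bounds. It follows that $\rho_{\omega_i}\to\rho_\omega$ in $C^\infty_{\mathrm{loc}}(S_\omega)$ when $\omega_i\to\omega$.

The solution $u_{T_\omega}$ strictly decreases as $\omega$ increases, by maximality and the strong maximum principle. By the min-max formula for \eqref{op}, each $\mu_j(\omega)$ is strictly decreasing. Hence the set
\[
\mathcal E=\{\omega:\ \text{some nonempty finite sum of the }\mu_j(\omega)\text{ is an integer}\}
\]
is countable. Repeated summands are allowed here. Let $\nu_1<\nu_2<\cdots$ be the $\mu_j$ that have eigenfunctions depending only on $\vartheta$.

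\begin{lemma}\label{res}
For every $N_0$, the set of $\omega$ for which some $\nu_j(\omega)$ is an integer greater than $N_0$ is dense in $(0,\pi/2)$.
\end{lemma}

\begin{proof}
Each $\nu_j$ is continuous. Upper semicontinuity follows from the min-max formula with compactly supported test functions. Lower semicontinuity follows from Rellich's theorem and Fatou's lemma, applied to the first $j$ eigenfunctions extended by zero.

The $j$-th radial Dirichlet eigenvalue of the Laplacian on $S_\omega$ is asymptotic to $(\pi j/\omega)^2$. Dropping the potential in \eqref{op} gives a lower bound for $\nu_j$. Restricting to a smaller cap, on which the potential is bounded, gives an upper bound. Together they show that $\nu_j(\omega)/j\to\pi/\omega$. So $\nu_j(\omega_1)-\nu_j(\omega_2)\to\infty$ whenever $\omega_1<\omega_2$, and the intermediate value theorem applies.
\end{proof}

\subsection{The terms with integer exponents}
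Write $\Psi'=1+\sigma$, where $\sigma(s)=\sum_{N\ge1}\sigma_Ns^N$. Near $0$, the map $y\mapsto(y',\Psi(y_n))$ takes $T_\omega$ onto $\Omega$. It pulls the Euclidean metric back to the analytic metric
\[
h=|dy'|^2+(1+\sigma(y_n))^2dy_n^2 .
\]
So Theorem \ref{main} applies in the coordinates $y=r\theta$.

Let $\omega\notin\mathcal E$. An element of $\Lambda$ that involves some $\mu_j$ is not an integer. Hence the terms of the expansion with integer exponents form a formal solution by themselves. By Lemma \ref{iso}(c), the operator $N^2\rho^2-L$ is invertible on the spaces $X^j(S)$ for every integer $N\ge1$. By induction on $N$, these terms contain no logarithm, since the coefficient of the highest power of $\log r$ would lie in the kernel. Thus they form a series $\sum c_N(\theta)r^N$.

The part of $\Delta_h-\Delta$ that is linear in $\sigma_N$ is $-\sigma_N(2y_n^N\partial_n^2+Ny_n^{N-1}\partial_n)$. Therefore
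\begin{equation}\label{cN}
c_N=\sigma_N\psi_N+\tilde c_N,
\end{equation}
where $\tilde c_N$ depends only on $\omega,\sigma_1,\dots,\sigma_{N-1}$, and $\psi_N$ is the bounded solution of
\begin{equation}\label{psi}
(N^2\rho^2-L)\psi_N=F_N:=r^{-N}u_T^{-p}\big(2y_n^N\partial_n^2u_T+Ny_n^{N-1}\partial_nu_T\big).
\end{equation}
By \eqref{rho}, $F_N$ is bounded, locally uniformly in $\omega$. By uniqueness, $\psi_N$ depends only on $\vartheta$.

\begin{lemma}\label{pole}
If $\nu_j(\omega_0)=N$, then $|\psi_N(e_n)|\to\infty$ as $\omega\to\omega_0$, $\omega\notin\mathcal E$.
\end{lemma}

\begin{proof}
Let $\mathcal L=\Delta-\frac14n(n+2)u_T^{p-1}$. Then $\mathcal L(u_Tv)=u_T^pPv$ for every $v$. Since $\mathcal L\partial_nu_T=0$, we have
\[
\mathcal L\Big(\frac{y_n^{N+1}}{N+1}\partial_nu_T\Big)=2y_n^N\partial_n^2u_T+Ny_n^{N-1}\partial_nu_T .
\]
So \eqref{psi} has the particular solution
\[
J=\frac{\cos^{N+1}\vartheta}{N+1}\,\frac{r\partial_nu_T}{u_T}
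=\frac{\beta\cos^{N+1}\vartheta}{N+1}\Big(\frac{\rho'}\rho\sin\vartheta-\cos\vartheta\Big).
\]
It is smooth in $S_\omega$. It is unbounded, because $\log\rho\to-\infty$ as $\vartheta\to\omega$. The difference $v=\psi_N-J$ is a smooth radial solution of $Lv=N^2\rho^2v$. Such a solution is determined by $v(e_n)$ through a Volterra equation, and it depends continuously on $v(e_n)$ and $\omega$ on compact subsets of the cap.

Suppose that $\psi_N(e_n)$ stays bounded along a sequence $\omega_i\to\omega_0$. Along a subsequence, $v$ converges locally uniformly in $S_{\omega_0}$ to a smooth radial solution. Since $N=\nu_j(\omega_0)$, the limit is a multiple of an eigenfunction, and so it is bounded. Hence $\psi_N$ converges locally uniformly to an unbounded function.

On the other hand, choose $\vartheta_1<\omega_0$ so that $N^2\rho_{\omega_i}^2\le n/2$ for $\vartheta>\vartheta_1$ and all large $i$. Lemma \ref{max}, applied to \eqref{psi} in this region, gives
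\[
\sup_{S_{\omega_i}}|\psi_N|\le\sup_{\vartheta\le\vartheta_1}|\psi_N|+\frac2n\sup|F_N|\le C .
\]
This is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{div}}
By Lemmas \ref{res} and \ref{pole}, for each $N_0$ there is an open dense set $O_{N_0}\subset(0,\pi/2)$ such that every $\omega\in O_{N_0}\setminus\mathcal E$ satisfies
\begin{equation}\label{big}
|\psi_N(e_n)|\ge N^{2N}
\end{equation}
for some $N>N_0$. Take $\omega$ in the dense $G_\delta$ set $\bigcap O_{N_0}\setminus\mathcal E$. Then \eqref{big} holds for infinitely many $N$.

Choose $\sigma_N\in\{0,1/N!\}$ successively so as to maximize $|c_N(e_n)|$. By \eqref{cN},
\[
|c_N(e_n)|\ge\frac{|\psi_N(e_n)|}{2\,N!}\ge\frac{N^N}2
\]
for infinitely many $N$. The resulting $\Psi$ is entire with nonnegative coefficients, so $\Omega$ is convex. On the axis, with $y_n=\Psi^{-1}(x_n)$,
\[
x_n^\beta u(0,x_n)=u_S(e_n)\,(x_n/y_n)^\beta\,\big(1+w(y_n,e_n)\big).
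\]
An invertible analytic substitution and multiplication by an analytic unit preserve exponents modulo integers. They also preserve the divergence of a power series. This proves the theorem. \qed

\appendix

\section{Singular elliptic operators on $S$ and on the cylinder}\label{appA}

\begin{lemma}\label{max}
Let $g'$ be $g$ or $g_h$, and let $O\subset M$ be open, with $t$ large on $O$ in the second case. Let $V\ge c>0$ in $O$. Suppose that $v$ is bounded above, that $(\Delta_{g'}-V)v\ge0$ in $O$, and that $v\le0$ on $\partial O\cap M$. Then $v\le0$ in $O$.
\end{lemma}

\begin{proof}
The function $\psi=\sqrt{1+t^2}-\log\rho+C$ is proper on $M$, and its Laplacian is bounded by \eqref{rho}. For large $C$ we have $\psi>0$ and $(\Delta_{g'}-V)\psi\le0$. So $v-s\psi$ cannot attain a positive maximum when $s>0$. Let $s\to0$.
\end{proof}

The operator $\rho^{-2}L$ is symmetric in $L^2(S,\rho^{2-n}d\theta)$, with form domain $Y^1$. Compactly supported functions are dense in $Y^1$, as one sees by cutting off in $\log\rho$. The equation for $u_S$ is
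\begin{equation}\label{uS}
\Delta_Su_S=\big(\beta^2+\tfrac14n(n-2)\rho^{-2}\big)u_S .
\end{equation}
With $v=u_S\varphi$, it gives
\[
\int_S\big(\rho^2|\nabla\varphi|^2+n|\varphi|^2\big)\rho^{-n}=\int_S|\nabla v|^2+\big(\beta^2+\tfrac14n(n+2)\rho^{-2}\big)|v|^2 .
\]
So $\rho^{-2}L$ is unitarily equivalent to \eqref{op}. By Rellich's theorem on $\Sph$, its spectrum is discrete, and clearly $\mu_1>\beta$. Let $\phi_j$ be orthonormal eigenfunctions, so that $L\phi_j=\mu_j^2\rho^2\phi_j$. Interior estimates in the charts show that $\phi_j\in Y^k$.

\begin{lemma}\label{iso}
Let $j\ge2$.

\emph{(a)} For $0\le a\le\beta$, the operators $P$ on $M$ and $L$ on $S$ are isomorphisms from $X^j_a$ to $X^{j-2}_a$.

\emph{(b)} The maps $P:H^j\to H^{j-2}$ and $L:Y^j\to Y^{j-2}$ are isomorphisms.

\emph{(c)} If $\alpha>0$ differs from all $\mu_i$, then $L-\alpha^2\rho^2:X^j(S)\to X^{j-2}(S)$ is an isomorphism.
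\end{lemma}

\begin{proof}
(a) By \eqref{uS}, the function $\rho^\beta=1/u_S$ satisfies
\[
-\Delta_g\rho^\beta=\big(\beta^2\rho^2+\tfrac14n(n-2)\big)\rho^\beta>0 .
\]
Hence $\rho^a$ is superharmonic for $0\le a\le\beta$, and $P\rho^a\le-n\rho^a$. Solve Dirichlet problems on an exhaustion of $M$, with $\rho^a$ as a barrier, and apply the Schauder estimates. Uniqueness follows from Lemma \ref{max}. It also shows that $t$-independent data give $t$-independent solutions.

(b) Use the Lax-Milgram theorem and interior estimates in the charts.

(c) Multiplication by $\rho^2$ is compact from $X^j(S)$ to $X^{j-2}(S)$, so the index is zero. Let $\varphi$ lie in the kernel. It is smooth, with bounded derivatives in the charts. Repeated use of (a) in $L\varphi=\alpha^2\rho^2\varphi$ gives $\varphi\in X^k_\beta$. Then $\rho^2\varphi\in Y^k$ by \eqref{emb}. By (b) and the uniqueness of bounded solutions, $\varphi\in Y^k$. Since $\alpha^2$ is not an eigenvalue, $\varphi=0$.
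\end{proof}

\begin{lemma}\label{asym}
\emph{(a)} Let $b>0$ differ from all $\mu_j$. If $z\in H^k_0$ and $Pz\in H^{k-2}_b$, then there are constants $a_j$ with
\[
z-\sum_{\mu_j<b}a_je^{-\mu_jt}\phi_j\in H^k_b .
\]

\emph{(b)} Let $\alpha>0$, and let $F(t)$ be a polynomial with coefficients in $Y^{k-2}$. There is a polynomial $p(t)$, with coefficients in $Y^k$ and of degree at most $\deg F+1$, such that $P(e^{-\alpha t}p)=e^{-\alpha t}F$.
\end{lemma}

\begin{proof}
(a) After cutting off, we may assume that $z\in H^k$ vanishes near $t=-\infty$ and that $F=Pz$ lies in $e^{-bt}H^{k-2}$. Put
\[
z_j=\int_Sz\phi_j\rho^{2-n},\qquad F_j=\int_SF\phi_j\rho^{-n}.
\]
Then $z_j''-\mu_j^2z_j=F_j$. Since $F(t)$ defines a bounded functional on $Y^1$, we have $\sum\mu_j^{-2}|F_j(t)|^2\le C\|F(t)\|_{Y^0}^2$.

For real $\xi$, $|(i\xi-b)^2-\mu_j^2|\ge(b+\mu_j)|b-\mu_j|\ge c\mu_j^2$. The Fourier transform therefore gives solutions $y_j$ of the same equations with
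\[
\|e^{bt}y_j\|_{L^2(\R)}\le C\mu_j^{-2}\|e^{bt}F_j\|_{L^2(\R)} .
\]
So $y=\sum y_j\phi_j$ satisfies $e^{bt}y\in L^2(\R;Y^1)\subset H^0$. The behavior at $+\infty$ shows that $z_j-y_j=a_je^{-\mu_jt}$. The behavior at $-\infty$ shows that $a_j=0$ when $\mu_j>b$. Thus $y=z-\sum_{\mu_j<b}a_je^{-\mu_jt}\phi_j$ and $Py=F$. Interior estimates give $e^{bt}y\in H^k$.

(b) The equation is $\rho^2(p''-2\alpha p')+(\alpha^2\rho^2-L)p=F$. Along each $\phi_j$ with $\mu_j=\alpha$, it is a scalar equation $p_j''-2\alpha p_j'=F_j$, which raises the degree by one. On the orthogonal complement of these $\phi_j$ in $Y^1$, the operator $\alpha^2\rho^2-L$ is an isomorphism onto the dual space. There we solve for the coefficients in decreasing order of degree. Interior estimates place them in $Y^k$.
\end{proof}

\section{The lower bound in Lipschitz cones}\label{appB}

\begin{lemma}
Let $S$ be Lipschitz and let $h$ be radially analytic. A positive solution of \eqref{eq} that tends to infinity at $\partial T\cap B_1\setminus\{0\}$ satisfies \eqref{low}.
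\end{lemma}

\begin{proof}
Let $(t,\theta)\in M$, with $t$ large and $s=d(\theta)\le s_1$ small. There is a ball of radius $2cs$ in $\R\times\Sph$, disjoint from $\overline M$, whose center lies within $2s$ of $(t,\theta)$. Here $c>0$ depends only on $S$. Take normal coordinates $x$ at the center, scaled by $s$. The function $U=s^\beta r^\beta u$ satisfies
\[
\mathcal DU\le\tfrac14n(n-2)U^p+U
\]
in the part of $\{|x|<4\}$ that lies in $M$. Here $\mathcal D$ has no zeroth order term, and its coefficients are close to those of $\Delta$.

Let $\psi=a(|x|^{-m}-4^{-m})$. For large $m$ and then small $a>0$,
\[
\mathcal D\psi>\tfrac14n(n-2)\psi^p+\psi\quad\text{in }c<|x|<4 .
\]
We have $\psi=0$ on $|x|=4$ and $U=\infty$ on $\partial M$. The two inequalities exclude a positive interior maximum of $\psi-U$. So $U\ge a(2^{-m}-4^{-m})$ at $(t,\theta)$.

The upper bound $u\le C(rd)^{-\beta}$ of Section \ref{s2} did not use \eqref{low}. It allows us to apply Harnack's inequality along a shortest geodesic from $\theta$ to $\partial S$, which extends the lower bound to $d(\theta)\ge s_1$.
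\end{proof}

\begin{thebibliography}{99}

\bibitem{ACF} L. Andersson, P. Chru\'sciel, H. Friedrich, \emph{On the regularity of solutions to the Yamabe equation and the existence of smooth hyperboloidal initial data for Einstein's field equations}, Comm. Math. Phys. 149 (1992), 587--612.

\bibitem{A} S. Angenent, \emph{Nonlinear analytic semiflows}, Proc. Roy. Soc. Edinburgh Sect. A 115 (1990), 91--107.

\bibitem{C1} M. Costabel, M. Dalla Riva, M. Dauge, P. Musolino, \emph{Converging expansions for Lipschitz self-similar perforations of a plane sector}, arXiv:1703.01124.

\bibitem{C2} M. Costabel, M. Dalla Riva, M. Dauge, P. Musolino, \emph{Dirichlet problem on perturbed conical domains via converging generalized power series}, arXiv:2408.02387.

\bibitem{E} J. \'Ecalle, \emph{Compensation of small denominators and ramified linearisation of local objects}, Ast\'erisque 222 (1994), 135--199.

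\bibitem{HJ} Q. Han, X. Jiang, \emph{The convergence of boundary expansions and the analyticity of minimal surfaces in the hyperbolic space}, arXiv:1801.08348.

\bibitem{HJS} Q. Han, X. Jiang, W. Shen, \emph{The Loewner-Nirenberg problem in cones}, arXiv:2012.06799.

\bibitem{HS} Q. Han, W. Shen, \emph{The Loewner-Nirenberg problem in singular domains}, J. Funct. Anal. 279 (2020), 108604.

\bibitem{H} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{I} Yu. Ilyashenko, \emph{Finiteness Theorems for Limit Cycles}, Amer. Math. Soc., 1991.

\bibitem{J} X. Jiang, \emph{Boundary expansion for the Loewner-Nirenberg problem in domains with conic singularities}, arXiv:1806.07536.

\bibitem{K} T. Kaiser, \emph{The Dirichlet problem in the plane with semianalytic raw data, quasianalyticity and o-minimal structures}, arXiv:0705.1926.

\bibitem{LN} C. Loewner, L. Nirenberg, \emph{Partial differential equations invariant under conformal or projective transformations}, Contributions to Analysis, Academic Press, 1974, 245--272.

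\bibitem{M} R. Mazzeo, \emph{Regularity for the singular Yamabe problem}, Indiana Univ. Math. J. 40 (1991), 1277--1299.

\bibitem{SW} W. Shen, Y. Wang, \emph{Asymptotic behavior of complete conformal metric near singular boundary}, arXiv:2506.04591.

\bibitem{SWX} W. Shen, Z. Wang, J. Xie, \emph{Solutions of the singular Yamabe problem near singular boundaries}, arXiv:2512.23331.

\bibitem{Si} B. Simon, \emph{The definition of molecular resonance curves by the method of exterior complex scaling}, Phys. Lett. A 71 (1979), 211--214.

\bibitem{Z} S. Zhou, \emph{Singular solutions of the Loewner-Nirenberg problem in conic domains with prescribed singularity at vertices}, arXiv:2510.12010.

\end{thebibliography}

\end{document}
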